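\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Cris}{Cris}
\DeclareMathOperator{\BCris}{BCris}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nerve}{N}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\FSmAlg}{\mathrm{FSmAlg}}
\newcommand{\SmAlg}{\mathrm{SmAlg}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\fSm}{\mathrm{FSm}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\bc}{\mathrm{BC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
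\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\title{Lifting smooth algebras digit by digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by digit expansions the result of Kerz and Tamme that lifts of smooth algebras are
unique up to coherent homotopy, and we deduce their construction of crystalline cohomology
by a cofinality argument.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler route to the results of Kerz and Tamme \cite{KT}. The idea is
already visible over $\Z_p$. Let $A$ and $B$ be $p$-adic completions of smooth
$\Z_p$-algebras. A homomorphism $A/p\to B/p$ usually has many lifts $A\to B$. Kerz and Tamme
regard a lift with values in
\[
B\llbracket T_0,\ldots,T_m\rrbracket/(T_0+\cdots+T_m-p)
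\]
as an $m$-simplex of lifts, and their main result says that these simplices form a
contractible Kan complex. With it they glue the de Rham complexes of local lifts to a
cohomology theory for smooth schemes in characteristic $p$. They then identify this theory
with the de Rham cohomology of any global lift, and with Berthelot's crystalline cohomology.

By formal smoothness, the contractibility comes down to extending a function from the
boundary of a simplex to the simplex. Without the relation $\sum T_i=p$ this would be
obvious: the boundary prescribes the coefficient of each monomial that omits some variable,
and the other coefficients are free. Our first observation is that the same argument works
in the presence of the relation, provided the coefficients are taken from a fixed set of
\emph{digits}, that is, of representatives for $B/p$. This replaces the homotopy theory of
symmetric powers and the study of regular sequences in \cite[Sec.~2]{KT}.

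Our second observation is that the contractibility is exactly the hypothesis of Quillen's
Theorem~A. We define crystalline cohomology as the left Kan extension of the de Rham complex
along the reduction functor, so that it is functorial from the start, and Theorem~A computes
its values. The construction needs no simplicial nerve and no localisation theorem for
simplicial complexes of modules. The only divided power envelopes that occur in it are
divided power polynomial rings, so their structure theory is not needed either.

We work in the full generality of \cite{KT}. Their Proposition~3.1 is
Proposition~\ref{prop:bc} below, their construction of crystalline cohomology is carried out
in Section~\ref{sec:cris}, and their Propositions~7.1 and~7.2 are
Propositions~\ref{prop:compdr} and~\ref{prop:compber}. No result of \cite{KT} is used for
these. As in \cite{KT}, Berthelot's comparison theorem enters only in the comparison with
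Berthelot's theory. At the end we check directly that our functor is the one they define.

The simplicial ring, the passage from functions to homomorphisms by formal smoothness, and
the verification of descent modulo $p$ are taken from \cite{KT}. Digit expansions are
classical for discrete valuation rings \cite[Ch.~II, \S4]{Serre}, and the use of simplicial
resolutions as cofinal diagrams goes back to Dwyer and Kan \cite{DK}. Besser \cite{Besser}
makes rigid cohomology functorial by a colimit over auxiliary choices, and Mao \cite{Mao}
defines derived crystalline cohomology by left Kan extension from free objects. It is also
well known that one gets a functorial crystalline complex by presenting a ring as a quotient
of the polynomial ring on all its elements, though this says nothing about the spaces of
lifts above.

\medskip

\noindent\textbf{Notation.}
Throughout, $R$ is a ring, $\pi\in R$ is a non-zero divisor, and $R$ is $\pi$-adically
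complete. Complete always includes separated. For an $R$-algebra $A$ we put $A_n=A/(\pi^n)$
and $\overline A=A_1$. We write $\D(R)$ for the derived $\infty$-category and $\D(R)^\wedge$
for its full subcategory of derived $\pi$-complete objects. Essentially small categories are
treated as small.

\section{Digit expansions}\label{sec:digits}

Let $B$ be a $\pi$-adically complete $R$-algebra without $\pi$-torsion. For $m\ge -1$ put
\[
B\Delta^\pi_m=B\llbracket T_0,\ldots,T_m\rrbracket/(T_0+\cdots+T_m-\pi),
\qquad I_m=(T_0,\ldots,T_m).
\]
In particular $B\Delta^\pi_{-1}=\overline B$ and $I_{-1}=0$. Letting
$\sigma\colon[n]\to[m]$ act by $T_i\mapsto\sum_{\sigma(j)=i}T_j$, we get a simplicial ring
with an augmentation to $\overline B$, whose kernel is $I_\bullet$. The face map
$\partial_i$ sets $T_i$ to zero and renumbers the other variables.

For $m\ge0$ the ring $B\llbracket T_1,\ldots,T_m\rrbracket$ is complete for the ideal
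$(\pi,T_1,\ldots,T_m)$. We may therefore substitute $\pi-T_1-\cdots-T_m$ for $T_0$, and this
identifies
\begin{equation}\label{eq:elim}
B\Delta^\pi_m=B\llbracket T_1,\ldots,T_m\rrbracket,\qquad I_m=(\pi,T_1,\ldots,T_m).
\end{equation}

Fix a set $\Lambda\subset B$ of representatives for $\overline B$. We call its elements
digits.

\begin{lem}\label{lem:digits}
Every element of $B\Delta^\pi_m$ has a unique expansion
$\sum_\nu c_\nu T_0^{\nu_0}\cdots T_m^{\nu_m}$ with all $c_\nu\in\Lambda$.
\end{lem}

\begin{proof}
This is clear for $m=-1$, so let $m\ge0$. By \eqref{eq:elim}, and because $B$ has no
$\pi$-torsion, the monomials of degree $k$ in $\pi,T_1,\ldots,T_m$ form a basis of
$I_m^k/I_m^{k+1}$ over $\overline B$. The linear change of variables $\pi=T_0+\cdots+T_m$ is
invertible, so the monomials of degree $k$ in $T_0,\ldots,T_m$ form a basis as well. Hence,
once the digits of degree less than $k$ represent a given element modulo $I_m^k$, exactly
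one choice of digits of degree $k$ represents it modulo $I_m^{k+1}$. As the ring is
$I_m$-adically complete, the lemma follows.
\end{proof}

\begin{lem}\label{lem:fill}
Let $m\ge0$, and let $f_0,\ldots,f_m\in B\Delta^\pi_{m-1}$ satisfy
$\partial_if_j=\partial_{j-1}f_i$ for $i<j$. Then there is $f\in B\Delta^\pi_m$ with
$\partial_if=f_i$ for all $i$.
\end{lem}

\begin{proof}
Write $f_i$ as a digit expansion in the variables $T_j$, $j\ne i$. The hypothesis reads
$f_j|_{T_i=0}=f_i|_{T_j=0}$. Setting a variable to zero only deletes terms, so both sides
are again digit expansions. By uniqueness, $f_i$ and $f_j$ have the same digit at every
monomial that omits both $T_i$ and $T_j$. We can thus define $f$ by giving a monomial that
omits some $T_i$ the coefficient it has in $f_i$, and all other monomials the coefficient
zero.
\end{proof}

\section{Lifting homomorphisms}\label{sec:lift}

We write $\SmAlg_{\overline R}$ for the category of smooth $\overline R$-algebras, and
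$\FSmAlg_R$ for that of $\pi$-adically complete $R$-algebras $A$ with $A_n$ smooth over
$R_n$ for all $n$. Such an $A$ has no $\pi$-torsion, since by flatness the kernel of $\pi$
on $A_{n+1}$ is $\pi^nA_{n+1}$. Every smooth $\overline R$-algebra is the reduction of a
smooth $R$-algebra \cite[Tag~07M8]{Stacks}, and hence, after completing, of an object of
$\FSmAlg_R$.\footnote{In \cite{KT} the objects of $\FSmAlg_R$ are described as complete,
formally smooth and topologically of finite type, with reduction in $\SmAlg_{\overline R}$.
This is the same category. Given such an $A$, choose a lift $A'$ of $\overline A$ in our
sense. Formal smoothness gives a map $A\to A'$ lifting the identity. It is bijective because
both rings are complete and $A'$ has no $\pi$-torsion.}

\begin{defn}
The category $\cP$ has as objects the $R$-algebras
$P=A\llbracket X_1,\ldots,X_r\rrbracket$, with $A\in\FSmAlg_R$ and $r\ge0$, equipped with
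the ideal $I_P=(\pi,X_1,\ldots,X_r)$. Its morphisms are the $R$-algebra maps $P\to Q$
carrying $I_P$ into $I_Q$. The reduction functor is
\[
\rho\colon\cP\to\SmAlg_{\overline R},\qquad P\mapsto P/I_P.
\]
\end{defn}

The category $\cP$ contains $\FSmAlg_R$ as a full subcategory. By \eqref{eq:elim},
$B\Delta^\pi_\bullet$ is a simplicial object of $\cP$ for every $B\in\FSmAlg_R$.

Each $P\in\cP$ is formally smooth: if $C\to C'$ is a surjection of $R$-algebras with
square-zero kernel, then any $R$-algebra map $P\to C'$ that kills a power of $I_P$ lifts to
$C$. Indeed, $\pi$ is nilpotent in $C$, so the restriction to $A$ lifts by smoothness, and
the $X_i$ can be sent to arbitrary lifts of their images, these being nilpotent.

\begin{prop}\label{prop:kan}
For $P\in\cP$ and $B\in\FSmAlg_R$, the map to a constant simplicial set
\[
\Hom_\cP(P,B\Delta^\pi_\bullet)\to\Hom_{\overline R}(\rho P,\overline B)
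\]
is a trivial Kan fibration.
\end{prop}

\begin{proof}
Fix $m\ge0$ and put $Q=B\Delta^\pi_m$ and $I=I_m$. Let $K\subset Q$ be the intersection of
the kernels of $\partial_0,\ldots,\partial_m$. Then $K\subset I$. Moreover
$K=\bigcap_k(I^k+K)$, since every $\partial_i$ maps the right side into
$\bigcap_kI_{m-1}^k=0$.

A lifting problem for the boundary of the $m$-simplex is a family of $R$-algebra maps
$\phi_0,\ldots,\phi_m\colon P\to B\Delta^\pi_{m-1}$ with $\phi_i(I_P)\subset I_{m-1}$ and
$\partial_i\phi_j=\partial_{j-1}\phi_i$ for $i<j$. Thanks to the augmentation, this
description includes $m=0$ and $m=1$. By Lemma~\ref{lem:fill}, the $\phi_i$ combine to a
single map $\phi\colon P\to Q/K$ with $\phi(I_P)\subset I/K$. We have to lift $\phi$ to $Q$.

We construct compatible maps $\psi_k\colon P\to Q/I^k$ that agree with $\phi$ modulo
$I^k+K$. Let $\psi_1$ be $\phi$ modulo $I$. For $k\ge1$ the map
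\[
Q/I^{k+1}\to Q/I^k\times_{Q/(I^k+K)}Q/(I^{k+1}+K)
\]
is surjective with square-zero kernel. The map $(\psi_k,\phi)$ from $P$ to its target kills
$I_P^{k+1}$, so it has a lift $\psi_{k+1}$. The limit $\psi\colon P\to Q$ carries $I_P$ into
$I$ and agrees with $\phi$ modulo $\bigcap_k(I^k+K)=K$.
\end{proof}

The simplicial category $\FSmAlg_R^\Delta$ of \cite{KT} has the objects of $\FSmAlg_R$ and
the mapping spaces $\Hom_R(A,B\Delta^\pi_\bullet)$. One composes $m$-simplices after
extending them to maps $A\Delta^\pi_m\to B\Delta^\pi_m$ that fix the $T_i$. Reduction
defines a simplicial functor $\bc\colon\FSmAlg_R^\Delta\to\SmAlg_{\overline R}$, where the
target has constant mapping spaces.

\begin{prop}\label{prop:bc}
All mapping spaces of $\FSmAlg_R^\Delta$ are Kan complexes, and $\bc$ is an equivalence of
simplicial categories.
\end{prop}

\begin{proof}
Since $\pi\in I_m$, we have
$\Hom_R(A,B\Delta^\pi_\bullet)=\Hom_\cP(A,B\Delta^\pi_\bullet)$. So by
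Proposition~\ref{prop:kan}, $\bc$ is a trivial Kan fibration on mapping spaces. Constant
simplicial sets are Kan, and we saw above that $\bc$ is essentially surjective.
\end{proof}

\section{Passage to the special fibre}\label{sec:cofinal}

Let $\cD$ be a cocomplete $\infty$-category. The restriction functor
\[
\rho^*\colon\Fun(\SmAlg_{\overline R},\cD)\to\Fun(\cP,\cD)
\]
has a left adjoint $\rho_!$, the left Kan extension \cite[Sec.~4.3.3]{HTT}. It is given by
\[
(\rho_!F)(S)=\colim_{(P,\,\rho P\to S)\in\cP/S}F(P).
\]
We recall Quillen's Theorem~A in the form \cite[Thm.~4.1.3.1]{HTT}: restriction along a
functor $u\colon J\to J'$ does not change colimits if, for every $x\in J'$, the category
$x/u$ of pairs $(j,\,x\to u(j))$ is weakly contractible.

Call $F\colon\cP\to\cD$ \emph{invariant} if it sends all the inclusions
$A\to A\llbracket X_1,\ldots,X_r\rrbracket$, $A\in\FSmAlg_R$, to equivalences. Every functor
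of the form $\rho^*G$ is invariant.

\begin{prop}\label{prop:cofinal}
Let $F\colon\cP\to\cD$ be a functor.
\begin{enumerate}
\item For $B\in\FSmAlg_R$ the canonical map
$\colim_{\Delta^\op}F(B\Delta^\pi_\bullet)\to(\rho_!F)(\overline B)$ is an equivalence.
\item If $F$ is invariant, the unit $F\to\rho^*\rho_!F$ is an equivalence.
\item If $F\to\rho^*G$ is an equivalence, so is the adjoint map $\rho_!F\to G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider $u\colon\Delta^\op\to\cP/\overline B$, $[m]\mapsto(B\Delta^\pi_m,\id)$. For
$x=(P,\,f\colon\rho P\to\overline B)$, the category $x/u$ is the opposite of the category of
simplices of the fibre of $\Hom_\cP(P,B\Delta^\pi_\bullet)$ over $f$. It therefore has the
weak homotopy type of this fibre \cite[Thm.~18.9.3]{Hirschhorn}, which is contractible by
Proposition~\ref{prop:kan}. So Theorem~A applies.

(2) Both functors are invariant, so it suffices to evaluate at $B\in\FSmAlg_R$. By (1) the
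unit is then the inclusion of the term $F(B)=F(B\Delta^\pi_0)$ into
$\colim_{\Delta^\op}F(B\Delta^\pi_\bullet)$. By \eqref{eq:elim} and invariance, the map from
the constant diagram $F(B)$ to $F(B\Delta^\pi_\bullet)$ is an equivalence. Since
$\Delta^\op$ is weakly contractible, the claim follows.

(3) Here $F$ is invariant, and the given map factors as $F\to\rho^*\rho_!F\to\rho^*G$. Now
use (2) and the essential surjectivity of $\rho$.
\end{proof}

\begin{rmk}
By (2) and (3), $\rho^*$ is an equivalence onto the invariant functors. Using the Yoneda
embedding and the essential surjectivity of $\rho$, one sees that this remains true if $\cD$
is not cocomplete. Thus $\rho$ is the $\infty$-categorical localisation of $\cP$ at the maps
$A\to A\llbracket X_1,\ldots,X_r\rrbracket$. In contrast, its restriction to $\FSmAlg_R$ is
not a localisation \cite[Rem.~3.2]{KT}.
\end{rmk}

\section{Crystalline cohomology as a Kan extension}\label{sec:cris}

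From now on we suppose that $(\pi)$ carries a PD-structure and that a prime number $p$ is
nilpotent in $\overline R$.

For $P\in\cP$ let $D_n(P)$ be the PD-envelope of $P_n$ along $I_P$, relative to the PD-ring
$(R_n,(\pi))$. Using differential forms compatible with divided powers
\cite[Tag~07HQ]{Stacks}, we get a functor to complexes of $R$-modules
\[
\dR\colon\cP\to\Ch(R),\qquad\dR(P)=\lim_n\Omega^*_{D_n(P)/R_n}.
\]

\begin{lem}\label{lem:poincare}
For $A\in\FSmAlg_R$ we have $\dR(A)=\lim_n\Omega^*_{A_n/R_n}$. As a functor to $\D(R)$,
$\dR$ is invariant.
\end{lem}

\begin{proof}
This is the usual Poincar\'e lemma \cite[Lem.~V.2.1.2]{Berthelot}. Let
$P=A\llbracket X_1,\ldots,X_r\rrbracket$, let $(C,J)$ be a PD-ring over $(R_n,(\pi))$, and
choose $N$ with $N!=0$ in $R_n$. Every $x\in J$ satisfies $x^N=N!\,x^{[N]}=0$. Hence an
$R_n$-algebra map $P_n\to C$ carrying $I_P$ into $J$ amounts to an $R_n$-algebra map
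$A_n\to C$ together with $r$ elements of $J$. The divided powers extend to the principal
ideal $\pi A_n$ by $(\pi a)^{[k]}=\pi^{[k]}a^k$, and every such map $A_n\to C$ respects
them. So $D_n(P)$ is the PD-polynomial ring $A_n\langle X_1,\ldots,X_r\rangle$, and
\[
\Omega^*_{D_n(P)/R_n}=\Omega^*_{A_n/R_n}\otimes_\Z L^{\otimes r},\qquad
L=\bigl(\Z\langle X\rangle\to\Z\langle X\rangle\,dX\bigr).
\]
Because $dX^{[k+1]}=X^{[k]}dX$, the complex $L$ is the direct sum of $\Z$ and a contractible
complex. The contraction does not depend on $n$, so $\dR(A)\to\dR(P)$ is a homotopy
equivalence.
\end{proof}

The terms of $\dR(A)$ are finite projective $A$-modules with reductions
$\Omega^i_{\overline A/\overline R}$. In particular they are complete and have no
$\pi$-torsion, so that
\begin{equation}\label{eq:modpi}
\dR(A)\in\D(R)^\wedge,\qquad
\dR(A)\otimes^{\mathrm L}_R\overline R\simeq\Omega^*_{\overline A/\overline R}.
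\end{equation}

\begin{defn}
The crystalline cohomology of smooth $\overline R$-algebras is the functor
\[
\Cris=\rho_!\dR\colon\SmAlg_{\overline R}\to\D(R).
\]
\end{defn}

\begin{prop}\label{prop:cris}
The functor $\Cris$ takes values in $\D(R)^\wedge$ and satisfies \'etale descent. For
$A\in\FSmAlg_R$ the natural maps
\[
\dR(A)\to\colim_{\Delta^\op}\dR(A\Delta^\pi_\bullet)\to\Cris(\overline A)
\]
are equivalences.
\end{prop}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:poincare} and
Proposition~\ref{prop:cofinal}(1),(2). Together with \eqref{eq:modpi} it shows that the
values are complete.

The projections $D_1(P)\to\rho P$ give a natural map
$\dR(P)\otimes^{\mathrm L}_R\overline R\to\Omega^*_{\rho P/\overline R}$ between invariant
functors. It is an equivalence on $\FSmAlg_R$ by \eqref{eq:modpi}, hence on all of $\cP$. As
$\rho_!$ commutes with $-\otimes^{\mathrm L}_R\overline R$,
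Proposition~\ref{prop:cofinal}(3) gives
\[
\Cris(S)\otimes^{\mathrm L}_R\overline R\simeq\Omega^*_{S/\overline R},
\]
naturally in $S$. The functor $-\otimes^{\mathrm L}_R\overline R$ is the cone of $\pi$, so
on $\D(R)^\wedge$ it preserves limits and detects equivalences. It remains to see that
$\Omega^*_{-/\overline R}$ has \'etale descent. Each $\Omega^i$ commutes with \'etale base
change, so it has descent by faithfully flat descent for modules, and $\Omega^*$ is the
limit of its quotients $\Omega^{\le i}$.
\end{proof}

Let $\Sm_{\overline R}$ be the category of smooth $\overline R$-schemes, and $\fSm_R$ that
of $\pi$-adic formal schemes which are locally formal spectra of objects of $\FSmAlg_R$. On
either category, restriction to the affine objects is an equivalence on Zariski sheaves with
values in $\D(R)^\wedge$, and likewise on \'etale sheaves. We need this standard fact only
for complexes without cohomology in negative degrees, where it is the derived form of the
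comparison lemma \cite[Exp.~III, Thm.~4.1]{SGA4}. So $\Cris$ extends uniquely to an \'etale
sheaf
\[
\Cris\colon\Sm_{\overline R}^\op\to\D(R)^\wedge.
\]

\section{Comparisons}\label{sec:comp}

We keep the assumptions of Section~\ref{sec:cris}. For $X\in\fSm_R$ let $\dR(X)$ be the
cohomology of the continuous de Rham complex of $X$ over $R$. For
$\overline X\in\Sm_{\overline R}$ let
\[
\BCris(\overline X)=\lim_nR\Gamma_{\rm cris}(\overline X/R_n,\mathcal O)
\]
be Berthelot's crystalline cohomology. Both functors are Zariski sheaves.

\begin{prop}\label{prop:compdr}
There is a canonical equivalence $\dR(X)\simeq\Cris(X\otimes_R\overline R)$, natural in
$X\in\fSm_R$.
\end{prop}

\begin{proof}
Both sides are Zariski sheaves, and Proposition~\ref{prop:cris} identifies their
restrictions to the affine objects.
\end{proof}

For the next comparison we quote Berthelot's theorem \cite[Thm.~V.2.3.2]{Berthelot} in the
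form given by Bhatt and de Jong \cite[Secs.~2 and~3]{BdJ}; for a general PD-base see
\cite[Tags~07LG, 07LH]{Stacks}. If $D$ is the PD-envelope of an affine
$\overline X\in\Sm_{\overline R}$ in a smooth affine $R_n$-scheme, then the maps
\begin{equation}\label{eq:berthelot}
R\Gamma_{\rm cris}(\overline X/R_n,\mathcal O)\longleftarrow
R\Gamma_{\rm cris}(\overline X/R_n,\Omega^*)\longrightarrow\Omega^*_{D/R_n}
\end{equation}
are equivalences. Here $\Omega^*$ is the de Rham complex of the crystalline site, the first
map is the projection to degree zero, and the second is evaluation on $\Spec D$.

\begin{prop}\label{prop:compber}
There is a canonical equivalence $\Cris\simeq\BCris$ of functors on
$\Sm_{\overline R}^\op$.
\end{prop}

\begin{proof}
For $P=A\llbracket X_1,\ldots,X_r\rrbracket$, the ring
$D_n(P)=A_n\langle X_1,\ldots,X_r\rangle$ is also the PD-envelope of $\Spec\rho P$ in
$\Spec A_n[X_1,\ldots,X_r]$, so \eqref{eq:berthelot} applies. The maps in
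\eqref{eq:berthelot} depend only on the PD-thickening, so they are natural in $P$ and $n$.
The complexes $\Omega^*_{D_n(P)/R_n}$ have surjective transition maps, so the derived limit
over $n$ gives $\dR\simeq\rho^*\BCris$. By Proposition~\ref{prop:cofinal}(3) we get
$\Cris\simeq\BCris$ on affine schemes, and hence everywhere.
\end{proof}

This completes the construction and the two comparisons. To match our functor with that of
Kerz and Tamme, we recall their definition \cite[Sec.~6]{KT}. Write $s\cP$ and $s\Ch(R)$ for
the categories of simplicial objects, with their standard simplicial enrichment. For a
functor $F\colon\cP\to\Ch(R)$, let $F^\Delta$ be the composite
\[
\Nerve(\FSmAlg_R^\Delta)\xrightarrow{A\mapsto A\Delta^\pi_\bullet}\Nerve(s\cP)
\xrightarrow{F}\Nerve(s\Ch(R))\to\D(R),
\]
where $\Nerve$ is the simplicial nerve and the last arrow is induced by the direct sum total
complex. Their crystalline cohomology is the $\pi$-completion of $\dR^\Delta$, transported
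along $\Nerve(\bc)$ and extended by descent. Since $\Cris$ is already complete, the
following proposition shows that it is our functor.

\begin{prop}
There is a canonical equivalence $\dR^\Delta\simeq\Cris\circ\Nerve(\bc)$.
\end{prop}

\begin{proof}
Let $\hocolim$ denote the bar construction, which is a strictly functorial model for
colimits in $\D(R)$; see \cite{Arakawa}. Put
\[
E(P)=\hocolim_{(Q\to P)\in\cP/P}\dR(Q),\qquad
G(S)=\hocolim_{(Q,\,\rho Q\to S)\in\cP/S}\dR(Q).
\]
Then $G$ represents $\Cris$, and there are natural maps $\dR\leftarrow E\to G\rho$. The
first is a quasi-isomorphism because $\cP/P$ has a final object. The second then represents
the unit, so it is a quasi-isomorphism by Proposition~\ref{prop:cofinal}(2). Total complexes
preserve levelwise quasi-isomorphisms, whence $\dR^\Delta\simeq(G\rho)^\Delta$. Finally,
$\rho$ sends $A\Delta^\pi_\bullet$ to the constant simplicial object $\overline A$, and it
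sends every simplex of a mapping space to its image under $\bc$. Therefore
$(G\rho)^\Delta\simeq G\circ\Nerve(\bc)$.
\end{proof}

\end{document}
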